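\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\tO}{\widetilde O}
\title{On the error term in the number of latin hypercubes,\\ Steiner systems and MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the logarithm of the number of latin $d$-cubes of order $n$ equals $n^d(\ln n-d)+O(n^{d-1}\ln^Cn)$. For Steiner quadruple systems of admissible order $n$ it equals $\frac{n^3}{24}(\ln n-3)+O(n^2\ln^Cn)$, and a similar formula holds for all systems $S(r,r+1,n)$. For MDS codes and Steiner systems with arbitrary fixed block size $k$ and strength $r$, we obtain a lower bound with the correct main term and with error $n^{r-k/\binom kr}\ln^Cn$.
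\end{abstract}

MSC 05B05, 05B15, 05A16, 05D40

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and fix integers $k>r\ge2$. A {\it Steiner system} $S(r,k,n)$ is a family of $k$-subsets of $[n]$ that covers every $r$-subset exactly once. The systems $S(2,3,n)$ and $S(3,4,n)$ are abbreviated to STS and SQS. An {\it MDS code} of order $n$, length $k$ and distance $k-r+1$ is a subset of $[n]^k$ that projects bijectively onto any $r$ coordinates. For $k=r+1$ such codes are the graphs of {\it latin $r$-cubes}. For $r=2$ they correspond to sequences of $k-2$ {\it mutually orthogonal latin squares} (MOLS).

Potapov \cite{Pot} showed by explicit constructions that the logarithms of the numbers of latin $d$-cubes, of sets of MOLS and of SQSs are $\Theta(n^d\ln n)$, $\Theta(n^2\ln n)$ and $\Theta(n^3\ln n)$. He also treated further MDS codes of prime power order. The main terms are known as well. Put $K=\binom kr$, and put
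\[
m=n^r,\ D=n^{k-r}\ \text{ for codes},\qquad m=\tbinom nr/K,\ D=\tbinom{n-r}{k-r}\ \text{ for Steiner systems}.
\]
For admissible $n$, the number $N$ of codes or systems satisfies $\ln N=m(\ln D-K+1+o(1))$. The upper bounds are due to Linial and Luria \cite{LL13,LL14} and Luria \cite{Luria}. The lower bounds are due to Keevash \cite{K1,K2}; see also \cite{BDS} for MOLS.

The known lower bounds have large error terms. For latin $d$-cubes the upper bound of \cite{LL14} has error $O(n^{d-1}\ln^dn)$, whereas the formula of \cite{K2} has error $o(n^d)$. For STSs the lower bound of \cite{K1} has error $n^{2-a}$ with a small $a>0$. It rests on the triangle removal process, which halts with $n^{3/2+o(1)}$ pairs uncovered \cite{BFL}. Latin squares are an exception, because bounds on permanents apply to them \cite{LW}. Lee \cite{Lee} has recently found second-order terms for numbers of {\it partial} designs, a different problem in which the correction is larger.

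We prove (Theorem \ref{t1}) that for all large admissible $n$
\[
\ln N\ge m(\ln D-K+1)-n^{r-k/K}\ln^Cn,\qquad C=C(k).
\]
For $k=r+1$, that is, for latin hypercubes, STSs, SQSs and all $S(r,r+1,n)$, the error is $n^{r-1}\ln^Cn$. In this case we obtain a two-sided formula (Theorem \ref{t2}).

The main idea is to round a fractional design block by block. After each step the weights are corrected by solving a regularized least squares problem. The weights remain martingales, in the spirit of stochastic localization \cite{Eldan}. The constraints stay satisfied up to roughly the size of one weight, rather than its square root. The blocks are taken in an order that pushes the uncovered part towards points with small labels; this is suggested by the orderings in \cite{LL13,LL14}.

To complete the design we follow the scheme with a reserve and an absorber of Delcourt and Postle \cite{DP} and Keevash \cite{K3}. We need an absorber whose size is almost linear in the size of a very sparse and irregular reserve, and we need it for codes too. Its construction uses ideas of \cite{GKLO,DP,K3}. The existence theorem of \cite{K2} is applied only to designs of bounded order.

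\section{MDS codes and designs}

We treat codes and Steiner systems together. In the case of codes every point has one of $k$ colours, and a set is {\it proper} if its points have different colours. In the case of Steiner systems all sets are proper. {\it Blocks} are proper $k$-sets and {\it faces} are proper $r$-sets. A {\it complex of order $u$} consists of all blocks and faces on $u$ points of each colour, or on $u$ points, respectively. Maps of points always preserve colours.

A {\it decomposition} of a set of faces is a set of blocks that covers these faces once each and covers no other face. Thus $N$ counts the decompositions of the complex of order $n$. Each of them has $m$ blocks, and each face lies in $D$ blocks of the complex.

Let $\partial B$ be the indicator vector of the $K$ faces of a block $B$, and extend $\partial$ linearly. A vector, or a set of faces, is {\it divisible} if it is an integer combination of vectors $\partial B$. If its support lies in a complex of order at least $k+r$, the blocks can be taken in that complex. For codes this follows by mapping the outside points inside. For Steiner systems it is the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{W73}.

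The {\it link} $e\mapsto J(g\cup e)$ of a set $g$ in a divisible vector $J$ is divisible for the parameters $(k-|g|,r-|g|)$. An order is {\it admissible} if the set of all faces is divisible. For codes every order is admissible. For Steiner systems admissibility means that $\binom{k-i}{r-i}$ divides $\binom{n-i}{r-i}$ for $0\le i<r$.

Throughout, $n$ is large and $\|\cdot\|$ is the maximum norm. We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le b\ln^Cn$. We use auxiliary parameters $\lambda,\varepsilon,L,\delta$, fixed in this order; each is a power of $\ln n$, up to a factor $2$. The exponent $C$ may depend on $k$ and on parameters already fixed, but not on later ones. ``Whp'' means with probability $1-n^{-\omega(1)}$.

Families may have repeated members, and $\deg_{\cG}(h)$ is the number of members of $\cG$ containing $h$. We call $\cG$ {\it $b$-bounded} if $\deg_\cG(h)\lesssim b^{r-|h|}$ whenever $|h|\le r$.

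The first proposition is a standard moment estimate; compare \cite{KSSS}.

\begin{proposition}\label{mom}
Let $\xi_i\in\{0,1\}$ be random variables with $\E\prod_{i\in T}\xi_i\le2\prod_{i\in T}p_i$ whenever $|T|\le\ln^3n$. Let $Y=\sum_Sa_S\prod_{i\in S}\xi_i$ have nonnegative coefficients and bounded degree $c$. If
$E_T:=\sum_{S\supseteq T}a_S\prod_{i\in S\setminus T}p_i\le\mu$
for all $T$, then $Y\lesssim\mu$ whp.
\end{proposition}
\begin{proof}
Expand $Y^t$ with $t=\lceil\ln^2n\rceil$. Each successive set $S$ meets the union of the previous ones in one of at most $(ct+1)^c$ sets $T$. Hence $\E Y^t\le2((ct+1)^c\mu)^t$. Apply Markov's inequality.
\end{proof}

\begin{proposition}\label{hash}
Let $\cG$ be a $b$-bounded family of sets of bounded size, where $1\le b\le n^{O(1)}$. Suppose that some of its points are mapped, one at a time, into a set of $n^{O(1)}$ points, and that each value has conditional probability $O(1/b)$. The other points stay fixed. Then whp the image of $\cG$ is $b$-bounded. This remains true if the process may stop early and the points it has not reached are ignored.
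\end{proposition}
\begin{proof}
Fix a set $h$ with $|h|\le r$ and a subset $h_0\subseteq h$. Count the members that contain $h_0$ and have moving points mapped onto $h\setminus h_0$. This number is bounded by a polynomial in the indicators of the events ``$w$ is mapped to $v$''. For $|T|=t$ we have $E_T\lesssim b^{r-|h_0|-t}\,b^{-(|h|-|h_0|-t)}=b^{r-|h|}$. Apply Proposition \ref{mom}.
\end{proof}

\begin{proposition}\label{inv}
Consider a complex of order $u\ge k+r$ in which each face lies in $D$ blocks. There is a symmetric matrix $R_0$ with absolute row sums $O(1)$ such that $\partial\partial^TR_0/D$ is the orthogonal projection onto the real range of $\partial$.
\end{proposition}
\begin{proof}
The matrix $G_0=\partial\partial^T/D$ is nonnegative and has row sums $K$. For codes, $\partial^T\partial/D$ is the sum of the conditional expectations onto all sets of $r$ coordinates. So the nonzero eigenvalues of $G_0$ are $\mu_j=\binom{k-j}{r-j}$, $0\le j\le r$. For Steiner systems they are $\mu_j=\binom{k-j}{r-j}\binom{u-r-j}{k-r}/D$, see \cite{W82}. In both cases they are bounded away from $0$. Take $R_0=p(G_0)$, where $tp(t)=1-\prod_j(1-t/\mu_j)$.
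\end{proof}

The next statement is a special case of \cite[Theorems 1.5 and 1.7]{K2}.

\begin{proposition}\label{kee}
For every $s$ there is $u_0$ such that, in a complex of order at least $u_0$, every divisible set of faces that omits at most $s$ faces has a decomposition.
\end{proposition}

\section{Absorbers}

We say that a family $\cQ$ of blocks {\it generates} a set $X$ of faces if every divisible vector $J$ supported on $X$ equals $\partial\Phi$ for an integer vector $\Phi$ on $\cQ$ with $\|\Phi\|\lesssim\|J\|$. The next two propositions are proved by induction on $r\ge0$. For $r=0$ a single block suffices in both.

\begin{proposition}\label{dense}
The faces of a complex of order $u$, where $k+r\le u\le n^{O(1)}$, are generated by a family of its blocks in which every face lies in $\lesssim1$ blocks.
\end{proposition}
\begin{proof}
(a) We first find a family $\mathcal R$, with at most $2\ln^2n$ blocks on each face, on which every divisible $J$ has a {\it real} solution of $\partial\Phi=J$ with $\|\Phi\|=O(\|J\|)$. The method is that of \cite{Tal}. By Proposition \ref{inv} there is a solution $\Phi_0$ on all blocks with $\|\Phi_0\|=O(\|J\|/D)$. So we may assume $D>\ln^2n$.

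Put each block into $\mathcal R$ independently with probability $p=\ln^2n/D$. A vector $v$ in the range of $\partial^T$ with $\|v\|_1\le1$ equals $\partial^Tw$, where $w=R_0\partial v/D$ and $\|w\|_1=O(1/D)$. Symmetrization and the contraction principle \cite{LT} give, with independent random signs,
\[
\E\sup_v\Big|\sum_{B\in\mathcal R}|v(B)|-p\|v\|_1\Big|\le O(1/D)\,\E\max_f\Big|\sum_{f\subset B\in\mathcal R}\pm1\Big|=O\Big(\frac{\ln^{3/2}n}D\Big)=o(p).
\]
Hence some $\mathcal R$ with the required degrees satisfies $\sum_{B\in\mathcal R}|v(B)|\ge p\|v\|_1/2$ for all such $v$. For every $w$ we then have
\[
\langle J,w\rangle=\langle\Phi_0,\partial^Tw\rangle\le O(\|J\|)\sum_{B\in\mathcal R}|\partial^Tw(B)|,
\]
and $\Phi$ exists by duality. Rounding $\Phi$ to integers leaves a divisible remainder of norm at most $\ln^2n$, whatever $J$ was.

(b) Let $U$ be a subcomplex of order $\lceil u/2\rceil\ge k+r$. For each proper set $g$ outside $U$ with $1\le|g|\le r$, take the family on $U$ given by induction for $(k-|g|,r-|g|)$. Apply an independent uniformly random automorphism to it, and add $g$ to all its blocks.

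Consider a face with exactly $a$ points outside $U$. Each of the $O(u^{i-a})$ sets $g$ of size $i$ that contain these points contributes $\lesssim1$ blocks on this face, and $\lesssim u^{a-i}$ in expectation. By the Chernoff bound we can arrange that every face lies in $\lesssim1$ blocks.

Now treat the sets $g$ in order of decreasing size. When $g$ is reached, its link in the current vector is divisible and supported in $U$, so the blocks of $g$ can cancel it. This moves any divisible $J$ into $U$, with coefficients and remainder $\lesssim\|J\|$.

Alternate (a) and (b) until the order is bounded, and then use all blocks. There are $O(\ln n)$ rounds, and the norms do not accumulate because (a) resets them.
\end{proof}

Let $X$ be a nonempty set of faces, and call its points {\it old}. Let $t(X)$ be the least $t\ge1$ such that $\deg_X(h)\le t^{r-|h|}$ whenever $|h|\le r$. A family on old and new points is {\it tame} if it has the following two properties.
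\begin{itemize}
\item The old points of each member lie in a face of $X$.
\item If $|h|\le r$, and the old part $h_0$ of $h$ satisfies $\deg_X(h_0)\le t^{r-|h_0|}$ with $t\ge1$, then $h$ lies in $\lesssim t^{r-|h|}$ members.
\end{itemize}
A tame family is $t(X)$-bounded, and a set $h_0$ of old points lies in $\lesssim\deg_X(h_0)$ of its members. In particular, it has $\lesssim|X|$ members. Two points are {\it neighbours} if they lie in a common member.

\begin{proposition}\label{sparse}
If $|X|\le n^{O(1)}$, then $X$ is generated by a tame family of blocks. Its new points can be ordered so that each has $\lesssim t(X)$ neighbours that are old or earlier.
\end{proposition}
\begin{proof}
We first describe an operation, called a {\it push}, that moves $X$ onto new points. Put $X_r=X$. For $i=r,\dots,1$, suppose that every face of $X_i$ has at most $i$ old points. For each $i$-set $g$ of old points whose link $X^g$ in $X_i$ is nonempty, take the family for $X^g$ given by induction, with its own new points. Add $g$ to all its blocks. Let $X_{i-1}$ consist of the faces of $X_i$ and of the added blocks that have at most $i-1$ old points.

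We claim that the added blocks, and hence $X_{i-1}$, are tame if $X_i$ is tame. The first property is clear. For the second, write $h=h_0\cup h_1\cup h_2$, where $h_0$ is old, $h_2$ consists of points created at this step, and $h_1$ is the rest. Let $\deg_X(h_0)\le t^{r-|h_0|}$ and $c=r-|h_0|-|h_1|$. Only sets $g\supseteq h_0$ with $\deg_{X^g}(h_1)>0$ contribute blocks containing $h$, and
\[
\sum_{g\supseteq h_0}\deg_{X^g}(h_1)\le\deg_{X_i}(h_0\cup h_1)\lesssim t^c.
\]
This settles the case $h_2=\varnothing$. Otherwise $h_2$ determines $g$. Put $c'=r-i-|h_1|\le c$. If $|h_2|<c'$, then tameness over $X^g$ gives $\lesssim t^{(c/c')(c'-|h_2|)}\le t^{c-|h_2|}$ blocks. If $|h_2|\ge c'$, it gives $\lesssim1$ blocks. The claim follows.

Cancelling links as in Proposition \ref{dense}(b), we can move a divisible $J$ from $X$ to $X_0$, with coefficients and remainder $\lesssim\|J\|$. Order the new points by steps, and within each family as given by induction. Since $t(X^g)\lesssim t(X)$, each has $\lesssim t(X)$ old or earlier neighbours. Indeed, a step creates no new pair of neighbours that consists of a point from an earlier step and another existing point.

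The set $X_0$ has no old points, so by tameness it is $t_0$-bounded, where $t_0=|X|^{1/r}\le t(X)$. If it is nonempty, push it once more. The blocks of this second push are $t_0$-bounded. Take a complex $U$ on further new points, of sufficiently large order $\lesssim t_0$. Map the points created by the second push, in their order, to uniformly random points of $U$, avoiding the images of earlier neighbours. At least half of the choices are always available.

Blocks are mapped to blocks, so the map commutes with $\partial$. By Proposition \ref{hash} we may assume that the image is $t_0$-bounded. The image blocks therefore move any divisible vector from $X_0$ into $U$ with a polylogarithmic loss. Add the family of Proposition \ref{dense} on $U$, which is also $t_0$-bounded.

The resulting family generates $X$. It is tame, because the blocks after the first push have no old points and are $t_0$-bounded. For the ordering, put the points of $U$ first.
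\end{proof}

In the rest of the paper $r\ge2$ and $b=n/\lambda$, where $\lambda$ is a sufficiently large power of $\ln n$. Unless stated otherwise, faces belong to the complex of order $n$.

\begin{proposition}\label{emb}
Let $F$ be a $b$-bounded set of faces. Let $\cG$ be a $b$-bounded family of sets of bounded size, on the points of the complex and on new points. Suppose that each new point lies in $\lesssim1$ members. Then the new points can be mapped into the complex so that:
\begin{itemize}
\item every member is mapped injectively, and the image of $\cG$ is $b$-bounded;
\item the faces that lie in members and contain a new point go to distinct faces outside $F$.
\end{itemize}
\end{proposition}
\begin{proof}
Call two points close if they lie in one member, or in two members with a common new point. A new point $w$ is close to $\lesssim1$ points, and mapping it completes $\lesssim1$ faces. Map the new points one at a time. Choose each image uniformly, subject to two conditions: close points have different images, and no completed face is in $F$ or has been used before. Faces completed simultaneously are then distinct.

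Stop if some $(r-1)$-set lies in more used faces than the bound $\tO(b)$ of Proposition \ref{hash} allows. Until then only $\tO(b)\le n/2$ choices are excluded at each step. So Proposition \ref{hash} applies, and whp we never stop.
\end{proof}

\begin{proposition}\label{abs}
Let $X$ and $F$ be disjoint $b$-bounded sets of faces. There is a $b$-bounded set $\Pi\supseteq X$ of faces, disjoint from $F$, with $|\Pi|\lesssim|X|$ and the following property. The set $\Pi$ has a decomposition, and so has every divisible set $\Pi\setminus X'$ with $X'\subseteq X$.
\end{proposition}
\begin{proof}
Extend each face of $X$ to a block by $k-r$ new points, and apply Proposition \ref{emb}. This gives a decomposable $b$-bounded set $X^+\supseteq X$, disjoint from $F$, with $|X^+|=K|X|$.

Apply Proposition \ref{sparse} to $X^+$. Map the new points in their order to random points of the complex, avoiding the images of old and earlier neighbours. By Proposition \ref{hash} we obtain a $b$-bounded family $\cQ$ that generates $X^+$ and has $\lesssim|X|$ members. Repeat each member $\lesssim1$ times, so that every divisible set $J\subseteq X^+$ equals $\partial\Phi^+-\partial\Phi^-$ for subfamilies $\Phi^\pm$ of $\cQ$.

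For each member $Q$ of $\cQ$ and each face $f\subset Q$, extend $f$ by $k-r$ new points to a block $Q_f$. Let $Y$ be the set of faces of these blocks that contain a new point. A {\it crown} on $Q$ is obtained as follows: for each face $f\subset Q$ choose one block $Q'_f$ with $f\subset Q'\in\cQ$, and take all faces of the chosen blocks that belong to $Y$. A crown equals $\sum_f\partial Q'_f-\partial Q$, so it is divisible. There are $\lesssim1$ crowns on each $Q$.

For each crown $C$ take complexes $U_C\subset V_C$ of bounded admissible orders. Here $U_C$ contains $C$, and all points of $V_C$ not in $C$ are new and belong to this crown alone. Let $A_C$ be the set of faces of $V_C$ not in $U_C$. If the order of $V_C$ is large enough, then both $A_C$ and $A_C\cup C$ are decomposable by Proposition \ref{kee}. Put $A=Y\cup\bigcup_CA_C$.

We claim that $J\cup A$ is decomposable for every divisible $J\subseteq X^+$. Write $J=\partial\Phi^+-\partial\Phi^-$, and consider a face $f$. The blocks $Q_f$ with $f\subset Q\in\Phi^+$ are exactly as many as needed to give one to each member of $\Phi^-$ containing $f$, and one to $f$ itself if $f\in J$. Hence $J\cup Y$ splits into the following parts:
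\begin{itemize}
\item one block for each $f\in J$;
\item one crown on each member of $\Phi^-$;
\item for each $Q\notin\Phi^+$, the crown formed by its own blocks $Q_f$.
\end{itemize}
Join each of these crowns to its set $A_C$, and decompose the other sets $A_C$ separately. This proves the claim.

The blocks $Q_f$ and the point sets of the complexes $V_C$ satisfy the hypotheses of Proposition \ref{emb}. Embed them, avoiding $F\cup X^+$, and put $\Pi=X^+\cup A$. The case $J=\varnothing$ shows that $A$ is divisible. So if $\Pi\setminus X'$ is divisible, the claim applies to $J=X^+\setminus X'$.
\end{proof}

\section{Rounding of fractional designs}

Let $\cF$ be a set of faces, and let $x\ge0$ be a weighting of the blocks all of whose faces are in $\cF$. Put $s=\partial x$. Given a block $Z$ of positive weight, call a block $B\ne Z$ {\it adjacent} if it shares a face with $Z$, and {\it free} otherwise. For $f\not\subset Z$ let $d(f)$ be the weight of the adjacent blocks containing $f$. For $f\subset Z$ put $d(f)=0$.

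If $Z$ is selected, the adjacent blocks disappear. The following proposition compensates for this loss almost exactly, with no assumption on expansion.

\begin{proposition}\label{cor}
Let $0<\kappa\le\theta\le\min(\sqrt\kappa,1/2)$. Suppose that $|s(f)-1|\le\theta$ on $\cF$, and that the blocks containing any two given faces have total weight at most $\kappa$. Then for each $Z$ there is a vector $\alpha=\alpha_Z$ on $\cF$, vanishing on the faces of $Z$, such that $\varphi(B)=\varphi_Z(B)=\sum_{f\subset B}\alpha(f)$ satisfies
\begin{equation}\label{e1}
\sum_{\text{free }B\supset f}x(B)\varphi(B)=d(f)-\theta\alpha(f)\qquad(f\not\subset Z).
\end{equation}
Moreover, for every $f\in\cF$,
\begin{gather}
|\alpha_Z(f)|=O(\kappa/\theta),\qquad\sum_Zx(Z)\alpha_Z(f)^2=O(\kappa/\theta),\label{e2}\\
\sum_Zx(Z)\sum_{\text{free }B}x(B)\varphi_Z(B)^2=O(\theta|\cF|).\label{e3}
\end{gather}
\end{proposition}
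\begin{proof}
Put $G=\sum_Bx(B)\,\partial B\,(\partial B)^T$, $A=G-I$ and $R=(G+\theta I)^{-1}$. Let $G_Z$ be the part of the sum $G$ over free blocks, and put $\alpha=(G_Z+\theta I)^{-1}d$. Then (\ref{e1}) holds.

The vectors $d$, $A1_f$ and, for $f\not\subset Z$, $(G_Z-I)1_f$ have $\ell_1$-norm $O(1)$. Their entries are $O(\kappa)$, apart from at most one entry that is $O(\theta)$. So their $\ell_2$-norms are $O(\sqrt\kappa)$. Therefore $\|\alpha\|_2=O(\sqrt\kappa/\theta)$, and for $f\not\subset Z$
\[
(1+\theta)\alpha(f)=d(f)-\langle(G_Z-I)1_f,\alpha\rangle=O(\kappa/\theta).
\]

Put $u=u_Z=d-A\,\partial Z$. On the faces of $Z$ its entries are $O(\theta)$. Its other entries come only from blocks that share at least two faces with $Z$, and these blocks have total weight $O(\kappa)$. Thus $\|u\|_1=O(\theta)$. Also $|u|\le(G+I)\partial Z$ entrywise, so $\sum_Zx(Z)|u_Z(e)|=O(1)$ for every face $e$. By the definition of $\alpha$,
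\[
(G+\theta I)\alpha=A\,\partial Z+u+\sum_{\text{adjacent }B}x(B)\varphi(B)\,\partial B.
\]
Take the inner product with $v=R1_f=(1_f-RA1_f)/(1+\theta)$. We obtain
\[
\alpha(f)=\langle Av,\partial Z\rangle+\langle v,u\rangle+\sum_{\text{adjacent }B}x(B)\varphi(B)\langle v,\partial B\rangle.
\]
The matrices $A,G,R$ commute and $RGR\preceq I/\theta$. Hence
\[
(Av)^TG(Av)=O(\kappa/\theta),\qquad\|v\|_2^2=O(\kappa/\theta^2),\qquad v^TGv=O(1).
\]
Square each of the three terms in $\alpha(f)$, and sum over $Z$ with weights $x(Z)$. The first term gives $(Av)^TG(Av)$. By the Cauchy--Schwarz inequality, the second gives $O(\theta)\|v\|_2^2$ and the third gives $O(\kappa^2/\theta^2)\,v^TGv$. For the third we used that every block is adjacent to blocks of total weight $O(1)$. This proves (\ref{e2}).

Let $E=\alpha^T(G_Z+\theta I)\alpha=\langle\alpha,d\rangle$. It bounds the inner sum in (\ref{e3}). The adjacent blocks contribute at most $K\sum_fd(f)\alpha(f)^2=O(\kappa)\|\alpha\|_2^2=O(E)$ to $\alpha^TG\alpha$. So $\alpha^T(G+\theta I)\alpha=O(E)$, and the Cauchy--Schwarz inequality yields
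\[
E=O(d^TRd)=O\big((\partial Z)^TARA\,\partial Z+\theta\big).
\]
Finally, $\sum_Zx(Z)(\partial Z)^TARA\,\partial Z={\rm tr}(ARAG)\le{\rm tr}\,A^2=O(\kappa|\cF|)$. This gives (\ref{e3}).
\end{proof}

We now define the order in which blocks are examined. Put $\beta=k/K\le1$ and $\kappa_j=2^jn^{-\beta}$. Choose an integer $H$ so that $\delta=\kappa_H$ is, up to a factor $2$, a sufficiently large negative power of $\ln n$. Label the points (of each colour) by $[n]$, and let the {\it height} of the point $v$ be $\eta(v)=\log_2(n/v)$. For $0\le j\le H$ put
\[
\eta_j(S)=\sum_{v\in S}\min\Big(\eta(v),\frac j{k-r}\Big),\qquad\sigma_j(S)=\min\big(1,2^{\eta_j(S)-j}\big),
\]
and let $\cH_j$ be the set of blocks $B$ with $\eta_j(B)\ge j$. Then $\cH_0$ contains all blocks, and $\cH_0\supseteq\cH_1\supseteq\dots\supseteq\cH_H$. For a face $f$, the product $\sigma_j(f)\kappa_j$ is nondecreasing in $j$.

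\begin{proposition}\label{hts}
Let $0\le j\le H$.

{\rm(a)} $\sum_f\sigma_j(f)\lesssim n^r2^{-j}$, and a face $f$ lies in $\lesssim D\sigma_j(f)$ blocks of $\cH_j$.

{\rm(b)} A block containing $f$ belongs to $\cH_j$ if its other points have labels at most $n\sigma_j(f)^{1/(k-r)}$. This bound is at least $1/\delta$.

{\rm(c)} A set $S$ of more than $r$ points lies in $\lesssim D\kappa_j\prod_{e\subset S}\sigma_j(e)$ blocks of $\cH_j$, the product being over faces.
\end{proposition}
\begin{proof}
Since $\sum_v2^{\eta(v)}\lesssim n$, any set $S$ lies in $\lesssim n^{k-|S|}\sigma_j(S)$ blocks of $\cH_j$ by Markov's inequality. The same sum gives the first claim of (a). Part (b) is immediate from the definitions.

For (c), let $|S|=s$ and suppose that $S$ lies in a block of $\cH_j$. Then $u=\min(\eta_j(S),j)\ge j(s-r)/(k-r)$. Decrease the summands of $\eta_j(S)$ until their sum is $u$. Each point of $S$ lies in $\binom{s-1}{r-1}$ faces of $S$, so
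\[
\log_2\frac{\sigma_j(S)}{\prod_{e\subset S}\sigma_j(e)}\le j\Big(\tbinom sr-1\Big)-u\Big(\tbinom{s-1}{r-1}-1\Big)\le\frac{j(s-r)}\beta.
\]
To check the last step, note that $1/\beta=\binom{k-1}r/(k-r)$ and $\binom sr-1\le(s-r)\binom{s-1}{r-1}$. Thus
\[
\frac{k-r}{s-r}\Big(\tbinom sr-1\Big)\le\tbinom sr-1+(k-s)\tbinom{s-1}{r-1}\le\tbinom{k-1}r+\tbinom{s-1}{r-1}-1,
\]
as required. It remains to observe that $n^{r-s}2^{j(s-r)/\beta}=\kappa_j^{(s-r)/\beta}\le\kappa_j$.
\end{proof}

\begin{proposition}\label{proc}
Let $0\le x_0\le2/D$ be a weighting of blocks such that $\partial x_0$ is the indicator vector of a set $\cF$. Let $\cH_{H+1}\subseteq\cH_H$ be any subfamily, and let $W_j(f)$ be the $x_0$-weight of the blocks of $\cH_j$ containing $f$. Suppose that $\sigma_j(f)\lesssim W_{j+1}(f)$ for $f\in\cF$ and $0\le j\le H$.

If $\delta$ is small enough, then there are a random set $M$ of face-disjoint blocks with all faces in $\cF$, and an event $\mathcal E$ holding whp, with the following properties.

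{\rm(i)} For $T\subseteq\cF$ with $|T|\le\ln^3n$, the probability that $\mathcal E$ holds and $M$ covers no face of $T$ is at most $2\prod_{f\in T}4W_{H+1}(f)$.

{\rm(ii)} The entropy of $M$ is at least $\sum_Bx_0(B)\ln(1/x_0(B))-(K-1)m-\tO(n^{r-\beta})$.
\end{proposition}
\begin{proof}
{\it The process.} Start with $x=x_0$ and $M=\varnothing$. At {\it stage} $j=0,\dots,H$, examine the blocks of $\cH_j\setminus\cH_{j+1}$ in a uniformly random order. A face of $\cF$ is {\it live} while it is not covered by $M$. Only unexamined blocks carry weight, and $s=\partial x$.

When a block $Z$ of weight $z>0$ is examined, add it to $M$ with probability $z$. Put $a=1$ if it is added and $a=-z/(1-z)$ otherwise. Multiply the weights of adjacent blocks by $1-a$, and those of free blocks by $1+a\varphi_Z(B)$. Here $\varphi_Z$ comes from Proposition \ref{cor}, applied to the live faces with $\theta=\theta_j=L\kappa_j$, and $L$ is a large power of $\ln n$. If $z=0$, nothing changes. We have $\E a=0$, and, as long as $z\le1/2$, also $|a|\le1$ and $\E a^2\le2z$.

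We track three quantities.
\begin{itemize}
\item $P_f$ is the product of the numbers $1-z$ over the examined blocks containing $f$.
\item $y(B)$ is the product of the factors $1+a\varphi(B)$ applied to $B$ so far.
\item $Y_i(f)$ is $P_f$ times the weight of the blocks of $\cH_i$ containing $f$. It is frozen when stage $i$ begins.
\end{itemize}
At the beginning of stage $j$ we also compute, for proper sets $S$ with $r<|S|\le k$,
\[
\Gamma_j(S)=\frac1D\sum_{S\subseteq B\in\cH_j}\ \prod_{e\subset B}\sigma_j(e)^{-1}\prod_{e\subset B,\ e\not\subset S}1[e\text{ is live}].
\]
We stop as soon as one of the following conditions fails, for a live face $f$, an unexamined block $B$ of positive weight, or a set $S$:
\[
\text{(A) }|s(f)-1|\le\theta_j,\qquad\text{(B) }y(B)\le2,\qquad\text{(C) }\tfrac12\le\frac{Y_i(f)}{W_i(f)}\le2\text{ for all }i,
\]
\[
\text{(D) }\Gamma_j(S)\le\Lambda\kappa_j.
\]
Here $\Lambda$ is a power of $\ln n$ fixed before $L$. Let $\mathcal E$ be the event that we never stop.

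By (A) and (C), during stage $j$ every live face satisfies
\begin{equation}\label{e4}
\sigma_j(f)\lesssim W_{j+1}(f)/4\le P_f\le4W_j(f)\lesssim\sigma_j(f).
\end{equation}
By (B), $x(B)\le(4/D)\prod_{e\subset B}P_e^{-1}$. So (D) implies that the blocks containing two given faces have total weight $\lesssim\kappa_j$. The same bound holds for the sum of the values $z$ over such blocks examined at stage $j$. Hence, for $L$ large and $\delta\le L^{-2}$, Proposition \ref{cor} applies with $\kappa/\theta\lesssim1/L$. In particular $z\le\theta_j\le1/2$, and all weights remain nonnegative.

\smallskip
{\it Survival of faces.} Let $T\subseteq\cF$ and $|T|\le\ln^3n$. Divide the indicator that all faces of $T$ are live by the product of $1-z$ over the examined blocks containing a face of $T$. The quotient is a martingale of mean $1$. The values $z$ of the blocks containing two or more faces of $T$ sum to $\tO(\delta)=o(1)$. So the divisor is at most $2\prod_{f\in T}P_f$.

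By (A) and (C), $P_f\le4W_j(f)$ at the beginning of stage $j$. It follows that
\begin{equation}\label{e5}
\Pr(\text{stage $j$ is reached with (A)--(C) intact, and $T$ is live})\le2\prod_{f\in T}4W_j(f).
\end{equation}
For $j=H+1$, meaning the end of the process, this is (i).

Apply Proposition \ref{mom} to $\Gamma_j(S)$, using (\ref{e5}). Proposition \ref{hts}(c), for the union of $S$ and the faces of $T$, gives $E_T\lesssim\kappa_j$. Thus whp (D) does not fail, for a suitable $\Lambda$.

\smallskip
{\it Conditions {\rm(A)--(C)}.} Suppose that a quantity changes at each step by $a\,c(Z)$, where the function $c$ is determined by the past, $|c|\le\rho$ and $\sum_Zx(Z)c(Z)^2\le\rho^2$. If $t$ blocks of the current stage remain, the step has conditional variance at most $2\rho^2/t$. The total is $O(\rho^2\ln^2n)$. By Freedman's inequality \cite{Fr}, whp the quantity never moves by more than $\rho\ln^3n$. We use this three times, freezing each quantity when its face or block drops out.

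For (B), we have $\ln y(B)\le\sum a\varphi(B)$, and (\ref{e2}) allows $\rho\lesssim L^{-1/2}$.

For (A), consider $P_f(s(f)-1)$, which is initially $0$. It does not change when a block containing $f$ is rejected. When $f\not\subset Z$, it changes by $-a\theta P_f\alpha_Z(f)$ because of (\ref{e1}). Since $\sigma_j(f)\theta_j$ is nondecreasing in $j$, (\ref{e2}) and (\ref{e4}) allow $\rho\lesssim L^{-1/2}\sigma_j(f)\theta_j$ up to the end of stage $j$. Dividing by $P_f$, we get $|s(f)-1|\lesssim L^{-1/2}\theta_j$.

For (C), consider $Y_i(f)$ at a stage $j<i$. Its initial value is $W_i(f)$, and it does not change when a block containing $f$ is rejected. When $f\not\subset Z$, it changes by $a(c_1-c_2)$, where
\[
c_1=P_f\sum_{\text{free }B}x(B)\varphi(B),\qquad c_2=P_f\sum_{\text{adjacent }B}x(B),
\]
and both sums are over $B\in\cH_i$ containing $f$. By (\ref{e2}), (C) and convexity, $c_1$ allows $\rho\lesssim L^{-1/2}W_i(f)$. Further,
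\[
c_2\lesssim\sigma_j(f)\kappa_j\le\sigma_{i-1}(f)\kappa_{i-1}\lesssim\delta W_i(f),\qquad\sum_Zx(Z)c_2(Z)\le2KY_i(f).
\]
So $c_2$ allows $\rho\lesssim\delta^{1/2}W_i(f)$.

Choosing $L$ large and then $\delta$ small, we conclude that $\mathcal E$ holds whp.

\smallskip
{\it Entropy.} Put $\Psi=\sum_Bx(B)\ln(1/x(B))$, and let primes denote values after a step. Condition on the past and on $Z$. Since $\E x'(B)=x(B)$ for $B\ne Z$,
\[
\E(\Psi-\Psi')=z\ln\frac1z+\sum_{B\ne Z}\E\Big[x'(B)\ln\frac{x'(B)}{x(B)}\Big].
\]
An adjacent block contributes $-x(B)\ln(1-z)$, and these blocks have total weight at most $K(1+\theta)$. A free block contributes at most $2z\,x(B)\varphi(B)^2$. The entropy of the decision on $Z$ is at least $z\ln(1/z)+z-z^2$. Hence it is at least
\[
\E(\Psi-\Psi')-(K-1)z-O(\theta z)-2z\sum_{\text{free }B}x(B)\varphi(B)^2.
\]
Average over $Z$ and sum over all steps. The values $z$ have expected sum $\E|M|\le m$. By (\ref{e5}) and Proposition \ref{hts}(a), the expected number of live faces at stage $j$ is $\lesssim n^r2^{-j}$. By (\ref{e3}), the last two terms therefore contribute $\lesssim\theta_jn^r2^{-j}\lesssim n^{r-\beta}$ at each of the $O(\ln n)$ stages.

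On $\mathcal E$, the inequality $t\ln(1/t)\le kt\ln n+n^{-k}$ shows that the final value of $\Psi$ is at most $1+k\ln n$ times the number of live faces, plus $1$. Off $\mathcal E$ it is at most $n^k$. So its expectation is $\lesssim n^r2^{-H}\lesssim n^{r-\beta}$.

Given the order of examination, $M$ and the sequence of decisions determine each other. The chain rule now gives (ii).
\end{proof}

\section{Lower bound for the number of MDS codes and Steiner systems}

\begin{theorem}\label{t1}
Let $k>r\ge2$ and $K=\binom kr$. There is $C=C(k)$ such that, for all large admissible $n$, the number $N$ of MDS codes of order $n$, length $k$ and distance $k-r+1$, and likewise the number $N$ of Steiner systems $S(r,k,n)$, satisfies
\[
\ln N\ge m(\ln D-K+1)-n^{r-k/K}\ln^Cn.
\]
\end{theorem}
\begin{proof}
(a) {\it The reserve.} Put $\gamma=\lambda^{-r}$, $\sigma=\sigma_H$ and $\pi=\gamma\sigma$. Independently for each face $f$, put it into $X$ with probability $\pi(f)$, into $F$ with probability $\gamma$, and otherwise into neither. By the Chernoff bound, whp both sets are $b$-bounded and $|X|\lesssim n^r2^{-H}$.

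Whp, moreover, for all $j\le H$ every face $f$ lies in $\Omega(\gamma^KD\sigma_j(f))$ blocks of $\cH_j$ whose other faces are all in $F$. To see this, add the points of Proposition \ref{hts}(b) one at a time, using the Chernoff bound at each step.

For $f\subset B\in\cH_H$ put
\[
\omega(f,B)=\frac1{D\sigma(f)}\prod_{e\subset B,\ e\ne f}\frac{1[e\in X]}{\pi(e)},\qquad\omega(f)=\sum_B\omega(f,B).
\]
By Proposition \ref{hts}, the polynomial $\omega(f)$ has mean $\Omega(1)$ and $\tO(1)$, and $E_T\lesssim\gamma^{-K}\delta$ for $T\ne\varnothing$. The Kim--Vu inequality \cite{KV} says that whp such a polynomial in independent variables differs from its mean by $\lesssim(\max_TE_T\cdot\max_{T\ne\varnothing}E_T)^{1/2}$. So whp $\omega(f)=\Omega(1)$ for all $f$.

If any of these properties fails, the construction fails. Otherwise take $\Pi$ from Proposition \ref{abs}, and let $\cF$ be the set of faces outside $\Pi$. Then $\cF$ is divisible, $F\subseteq\cF$ and $|\Pi|\lesssim n^r2^{-H}$.

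\smallskip
(b) {\it The initial weights.} Call a block {\it good} if all its faces are in $\cF$. Since $\Pi$ is $b$-bounded, all but a fraction $\nu=o(1)$ of the blocks containing any $f\in\cF$ are good. Give each good block the weight $1/D$. The residual $J_0=1_\cF-\partial x$ is supported on $\cF$ and lies in the range of $\partial$. It satisfies $0\le J_0\le\nu$ and $\sum_fJ_0(f)\le K|\Pi|$.

Given a residual $J_t$, add to $x$ the restriction of $\partial^TR_0J_t/D$ to the good blocks. By Proposition \ref{inv}, the new residual satisfies $\|J_{t+1}\|=O(\nu)\|J_t\|$. In the limit we obtain weights $x_0=(1+\partial^Tw)/D$ on the good blocks, with $\partial x_0=1_\cF$ and $\|w\|=O(\nu)$.

Computing the total added weight in two ways gives $\sum_{f\in\cF}w(f)(1-J_0(f))=\sum_fJ_0(f)/K$. Therefore
\[
\sum_Bx_0(B)\ln(Dx_0(B))\le\sum_Bx_0(B)\,\partial^Tw(B)=\sum_{f\in\cF}w(f)=O(|\Pi|).
\]
Since the total weight is $m-|\Pi|/K$, we get
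\begin{equation}\label{e6}
\sum_Bx_0(B)\ln(1/x_0(B))\ge m\ln D-\tO(n^r2^{-H}).
\end{equation}

By (a), $W_j(f)=\Omega(\gamma^K\sigma_j(f))$ for $j\le H$. Let $\varepsilon$ be a large negative power of $\ln n$. Choosing each block of $\cH_H$ with probability $\varepsilon$, we find by the Chernoff bound a subfamily $\cH_{H+1}$ with $\varepsilon W_H/2\le W_{H+1}\le2\varepsilon W_H$ on $\cF$. As $\sigma_{j+1}\ge\sigma_j/2$, Proposition \ref{proc} applies and yields $M$.

\smallskip
(c) {\it The completion.} Let $\xi_f$ indicate that the construction has not failed, $\mathcal E$ holds, and $f\in\cF$ is not covered by $M$. For a face $e$ put
\[
c(e)=\sum_{e\subset B\in\cH_H}\ \sum_{f\subset B,\ f\ne e}\frac{\xi_f}{D\sigma(f)\pi(e)}\prod_{e'\subset B,\ e'\ne e,f}\frac{1[e'\in X]}{\pi(e')}.
\]
For $e\in X$ this is the sum of $\xi_f\omega(f,B)$ over all $f$ and all $B\supset e$.

Proposition \ref{proc}(i) holds conditionally on $X$ and $F$. So Proposition \ref{mom} applies jointly to the variables $1[e'\in X]$, with $p=\pi(e')$, and $\xi_f$, with $p\lesssim\varepsilon\sigma(f)$. By Proposition \ref{hts}, $E_\varnothing\lesssim\varepsilon/\gamma$, and $E_T\lesssim\gamma^{-K}\delta$ for $T\ne\varnothing$. The exponents implicit here depend only on $k$. By the choice of $\varepsilon$ and $\delta$, whp $\max_ec(e)=o(1)$. Call the outcome {\it successful} if this and all the preceding properties hold.

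In a successful outcome, let each uncovered $f\in\cF$ independently choose a block $B$ with probability $\omega(f,B)/\omega(f)$. All other faces of $B$ lie in $X$. For any two possible choices, by different faces, of blocks with a common face, declare it a bad event that both are made. The bad events involving a given $f$ have total probability $O(\max_ec(e))=o(1)$. By the Lov\'asz local lemma, all bad events can be avoided.

These blocks and $M$ decompose $\cF\cup X'$ for some $X'\subseteq X$. Since $n$ is admissible, $\Pi\setminus X'$ is divisible. It has a decomposition by Proposition \ref{abs}. Thus $M$ extends to a decomposition of the whole complex. We recover $M$ from it as the set of blocks with no face in $\Pi$.

\smallskip
(d) {\it Counting.} Fix $X$ and $F$ for which the conditional probability of success is $1-n^{-\omega(1)}$. This fixes $\Pi$. By (c), $M$ takes at most $N$ values on successful outcomes, and it takes at most $2^{n^k}$ values in all. So its entropy is at most $\ln N+O(1)$. Now apply Proposition \ref{proc}(ii) and (\ref{e6}), noting that $n^r2^{-H}=n^{r-\beta}/\delta$.
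\end{proof}

\begin{corollary}
For fixed $t\ge1$ and all large $n$, the logarithm of the number of sets of $t$ MOLS of order $n$ is at least
\[
n^2\Big(t\ln n-\tbinom{t+2}2+1\Big)-n^{2-2/(t+1)}\ln^Cn.
\]
\end{corollary}

This is the case $k=t+2$, $r=2$.

\section{The number of latin hypercubes and SQSs}

\begin{theorem}\label{t2}
For $k=r+1$ and admissible $n\to\infty$, both for codes and for Steiner systems,
\[
\ln N=m(\ln n-r)+O(n^{r-1}\ln^Cn).
\]
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{t1}, since $K=k$. For codes, the upper bound $\ln N\le n^r(\ln n-r)+O(n^{r-1}\ln^rn)$ is proved in \cite{LL14}. For Steiner systems we adapt the entropy argument of \cite{LL13,LL14}.

Take a uniformly random system, and give the points independent uniform labels $t(v)\in[0,1]$. Let a face $e$ precede a face $f$ if the point of $e\triangle f$ with the largest label lies in $e$. Reveal the blocks containing the faces in this order. A block is first seen at the face that omits its lowest point.

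Fix the system and a face $f=\{v_1,\dots,v_r\}$ with block $f\cup\{u^*\}$. Condition on the labels $t_1>\dots>t_r$ of $v_1,\dots,v_r$, and on $t(u^*)<t_r$. For a point $u$ outside this block, let $u_i$ complete the face $(f\setminus\{v_i\})\cup\{u\}$ to a block of the system. The points $u,u^*,u_1,\dots,u_r$ are distinct and lie outside $f$, because two blocks have at most $r-1$ common points.

When $f$ is reached, $u$ remains a candidate for $u^*$ only if $t(u)<t_r$ and $t(u_i)<t_i$ for all $i$. So the expected number of candidates is at most $1+nT$, where $T=t_1\cdots t_{r-1}t_r^2$. The chain rule and Jensen's inequality give $\ln N\le m\,\E\ln(1+nT)$. Here $t_1>\dots>t_r$ are the $r$ largest of $r+1$ independent uniform variables. Thus
\[
T=t_1^{r+1}(t_2/t_1)^r\cdots(t_r/t_{r-1})^2
\]
is a product of $r$ independent uniform variables, and has density $\ln^{r-1}(1/t)/(r-1)!$. Consequently
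\[
\E\ln(1+nT)=\ln n-r+\E\ln\Big(1+\frac1{nT}\Big)=\ln n-r+O\Big(\frac{\ln^rn}n\Big).\qedhere
\]
\end{proof}

\begin{corollary}
The logarithm of the number of latin $d$-cubes of order $n$, $d\ge2$, is
\[
n^d(\ln n-d)+O(n^{d-1}\ln^Cn).
\]
For admissible $n$, the logarithms of the numbers of STSs and SQSs of order $n$ are, respectively,
\[
\frac{n^2}6(\ln n-2)+O(n\ln^Cn)\qquad\text{and}\qquad\frac{n^3}{24}(\ln n-3)+O(n^2\ln^Cn).
\]
\end{corollary}

An isomorphism class contains $\exp(O(n\ln n))$ objects, so all these estimates hold for nonisomorphic objects too.

The exponent $r-1$ in Theorem \ref{t2} cannot be lowered in general. Indeed, there are at least $(n!)^{2n}/n^{n^2}$ latin squares \cite{LW}, and the logarithm of this number exceeds $n^2(\ln n-2)$ by more than $n\ln n$. We do not determine the second term itself. For $k\ge r+2$ we prove only the lower bound, and it remains open whether the formula holds there with error $\tO(n^{r-1})$.

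\begin{thebibliography}{99}

\bibitem{BFL} T. Bohman, A. Frieze and E. Lubetzky, Random triangle removal, Adv. Math. 280 (2015), 379--438.

\bibitem{BDS} S. Boyadzhiyska, S. Das and T. Szab\'o, Enumerating extensions of mutually orthogonal Latin squares, Des. Codes Cryptogr. 88 (2020), 2187--2206.

\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.

\bibitem{Eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, Ann. Probab. 3 (1975), 100--118.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, Mem. Amer. Math. Soc. 284 (2023).

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, J. Combin. Theory Ser. A 15 (1973), 75--90.

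\bibitem{K1} P. Keevash, Counting designs, J. Eur. Math. Soc. 20 (2018), 903--927.

\bibitem{K2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{K3} P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.

\bibitem{KV} J. H. Kim and V. H. Vu, Concentration of multivariate polynomials and its applications, Combinatorica 20 (2000), 417--434.

\bibitem{KSSS} M. Kwan, A. Sah, M. Sawhney and M. Simkin, High-girth Steiner triple systems, arXiv:2201.04554.

\bibitem{LT} M. Ledoux and M. Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{Lee} H. Lee, Matching statistics in regular hypergraphs and applications, arXiv:2611.17197.

\bibitem{LL13} N. Linial and Z. Luria, An upper bound on the number of Steiner triple systems, Random Structures Algorithms 43 (2013), 399--406.

\bibitem{LL14} N. Linial and Z. Luria, An upper bound on the number of high-dimensional permutations, Combinatorica 34 (2014), 471--486.

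\bibitem{LW} J. H. van Lint and R. M. Wilson, A Course in Combinatorics, Cambridge Univ. Press, 1992.

\bibitem{Luria} Z. Luria, New bounds on the number of $n$-queens configurations, arXiv:1705.05225.

\bibitem{Pot} V. N. Potapov, On the number of SQSs, latin hypercubes and MDS codes, J. Combin. Des. 26 (2018), 237--248.

\bibitem{Tal} M. Talagrand, Embedding subspaces of $L_1$ into $\ell_1^N$, Proc. Amer. Math. Soc. 108 (1990), 363--369.

\bibitem{W73} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, Utilitas Math. 4 (1973), 207--215.

\bibitem{W82} R. M. Wilson, Incidence matrices of $t$-designs, Linear Algebra Appl. 46 (1982), 73--82.

\end{thebibliography}
\end{document}
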